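# A short proof of the quadratic covering bound for random lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordentlich, Regev and Weiss proved that, for any convex body in $\mathbb R^n$, a random lattice has covering density $O(n^2)$, with an exponential tail. We give a short proof with explicit constants, in which one interpolation count replaces their Kakeya theorem and its probabilistic amplification. The same count also gives a stronger result: density $300n^2$ suffices except with probability exponentially small in $n$.

## 1. Introduction

Let $\mu_n$ be the unique $\mathrm{SL}_n(\mathbb R)$-invariant probability measure on the lattices of covolume one in $\mathbb R^n$. For such a lattice $L$ and a convex body $K$, let $\Theta_K(L)$ be the least volume of a dilate $rK$ with $L+rK=\mathbb R^n$. The main theorem of Ordentlich, Regev and Weiss is the following.

**Theorem A** ([ORW, Theorem 1.2]). *There are $c_1,c_2,c_3,c_4>0$ such that for every $n$, every convex body $K\subset\mathbb R^n$ and every $M\in[c_3n^2,c_4n^3]$,*
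$$\mu_n\{L:\Theta_K(L)>M\}<c_1e^{-c_2M/n^2}.$$

### Previous results

Theorem A gives lattice coverings of density $O(n^2)$, improving Rogers' bound $n^{\log_2\log n+O(1)}$ [R59]. The existence bound has since been lowered to $n\log n\,(\log\log n)^{10/3+o(1)}$ by Li and Liu [LL], and to $O(n\log n)$ in [OA]. These existence statements do not imply Theorem A. For random lattices, Lund [Lu] obtains nearly uniform coverings at density $O(n^2/\Delta)$ with failure probability $\Delta$, for fixed $\Delta$ and large $n$.

The hard step in [ORW] is a Kakeya bound for planes in $\mathbb F_p^n$, proved in two stages. The first adapts the argument of Kopparty, Lev, Saraf and Sudan [KLSS]. It quotes four lemmas on multiplicities, including a Schwartz–Zippel lemma that is applied over a rational function field. The resulting bound is too weak when few directions are present, so the second stage amplifies it using random linear images of the Kakeya set.

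Dhar and Dvir [DD, Theorem 6.14] later proved a more general inequality with the required linear dependence on the number of directions, by estimating ranks of evaluation matrices. Lund's proof relies on a related inequality of Kumar and Mon; see [Lu, §2.1].

### Results

For a convex body $J$, let $\varepsilon(J,L)$ be the proportion of the torus $\mathbb R^n/L$ not covered by the image of $J$, and put
$$h(J)=\int\varepsilon(J,L)\,d\mu_n(L).$$

**Theorem 1.** *Let $n\ge2$ and $M>0$, and let $J$ be the dilate of $K$ of volume $M/(11n^2)$. Then*
$$\mu_n\{L:\Theta_K(L)>M\}\le5\,h(J).$$

As in [ORW], we use the classical estimate of Rogers [R58] for $h(J)$; see also Schmidt [Sc]. We need only this weak form: there is an absolute constant $C_0$ such that
$$h(J)\le C_0e^{-V}\qquad\text{whenever }V=\operatorname{vol}J\le n/60.\tag{R}$$
For completeness, the appendix gives a short proof of (R).

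Theorem 1 and (R) give
$$\mu_n\{L:\Theta_K(L)>M\}\le5C_0\,e^{-M/(11n^2)}\qquad(0<M\le n^3/6).$$
This is Theorem A with $c_2=1/11$, $c_4=1/6$ and no lower restriction on $M$. The case $n=1$ is absorbed by enlarging $c_1$.

The method also gives a tail bound that [ORW] reach only at density of order $n^3$.

**Theorem 2.** *For every $n\ge2$ and every convex body $K\subset\mathbb R^n$,*
$$\mu_n\{L:\Theta_K(L)>300n^2\}\le4C_0\,e^{-n/120}.$$

### What is new

Sections 2 and 3 are the whole proof of Theorem 1. Beyond linear algebra, they use only the Chinese remainder theorem, Bertrand's postulate and the uniqueness of $\mu_n$.

The simplification is to encode a pair of directions as one point of $\mathbb F_{p^2}^n$, and to work in a degree high enough for interpolation on that entire space. The conditions imposed by different pairs are then independent, so they can simply be counted. This removes the KLSS theorem, the quoted multiplicity lemmas, the function field and the amplification step, and there is no rank to estimate. Since the resulting bound is linear in $\varepsilon(J,L)$, we integrate it directly, with no Markov step.

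Several ideas are borrowed. The geometric reduction in §3 is a condensed form of the one in [ORW]. High-order vanishing comes from [SS, DKSS], following Dvir [Dv]. Comparing dimensions of spaces of polynomials, and passing to leading forms, appear in [EE, BC, DD]. Lemma 1 is standard; compare [BS, GM]. The inequality in Lemma 3 is essentially a special case of [DD, Theorem 6.14], and our contribution there is the short proof.

Theorem 2 and its proof in §4 appear to be new. They are not needed for Theorem A.

## 2. Counting planes

A polynomial $f$ in $d$ variables *vanishes to order $\ell$* at a point $a$ if $f(a+Y)$ has no monomial of degree less than $\ell$. This amounts to
$$N_d(\ell)=\binom{\ell+d-1}{d}$$
linear conditions on $f$. For $f\ne0$, the *leading form* $f^*$ is its homogeneous part of highest degree.

**Lemma 1.** *Let $S$ be a set of $\sigma\ge1$ elements of a field, and consider polynomials in $d$ variables over that field.*

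*(a) A nonzero polynomial that vanishes to order $\ell$ on $S^d$ has degree at least $\sigma\ell$.*

*(b) Arbitrary Taylor coefficients of order less than $\ell$, at all points of $S^d$, are attained by a polynomial of degree less than $\sigma(\ell+d)$.*

*Proof.* Put $\varphi(T)=\prod_{c\in S}(T-c)$, and consider the polynomials
$$X^\beta\,\varphi(X_1)^{\alpha_1}\cdots\varphi(X_d)^{\alpha_d}\qquad(\alpha_i\ge0,\ \ 0\le\beta_i<\sigma).$$
Their leading forms $X^{\sigma\alpha+\beta}$ run through all monomials exactly once. So they form a basis of the polynomial ring, and the degree of a linear combination of them is the largest degree of its terms.

Let $\tau$ send a polynomial to its Taylor coefficients of order less than $\ell$ on $S^d$. By the Chinese remainder theorem, $\tau$ is onto. It kills the basis elements with $|\alpha|\ge\ell$. The remaining ones number $\sigma^dN_d(\ell)$, which is the dimension of the target, so $\tau$ maps them to a basis of the target. They have degree less than $\sigma(\ell+d)$, which gives (b).

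It also follows that $\ker\tau$ is spanned by the basis elements with $|\alpha|\ge\ell$. These have degree at least $\sigma\ell$, which gives (a). ∎

**Lemma 2.** *Let $B,E\subset\mathbb F_q^n$ and $\ell,m\ge1$. Suppose that whenever a nonzero polynomial over $\mathbb F_q$ of degree less than $q(\ell+n)$ vanishes to order $m$ on $B$, its leading form vanishes to order $\ell$ on $E$. Then*
$$|E|\,N_n(\ell)\le|B|\,N_n(m).$$

*Proof.* In the space of polynomials of degree less than $q(\ell+n)$, let $U$ be the subspace vanishing to order $m$ on $B$, and $W$ the subspace vanishing to order $\ell$ on $E$. Then $\operatorname{codim}U\le|B|N_n(m)$. By Lemma 1(b), $\operatorname{codim}W=|E|N_n(\ell)$.

Take a basis of $U$ with the least possible sum of degrees. Its leading forms are linearly independent, since a relation among them would let us lower one degree. They lie in $W$ by hypothesis. Hence $\dim U\le\dim W$. ∎

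**Lemma 3.** *Let $p$ be prime and $B\subset\mathbb F_p^n$. Let $E$ be the set of pairs $(u,v)\in(\mathbb F_p^n)^2$ such that $x+\mathbb F_pu+\mathbb F_pv\subset B$ for some $x$. Then*
$$|E|\le(p+1)^n|B|.$$

*Proof.* Fix $\omega\in\mathbb F_{p^2}\setminus\mathbb F_p$, and regard $E$ as a subset of $\mathbb F_{p^2}^n$ through the bijection $(u,v)\mapsto u+\omega v$. Given $\ell\ge1$, put $k=p(\ell+n)$ and $m=k+\ell$. We check the hypothesis of Lemma 2 with $q=p^2$.

Let $f\ne0$ have degree less than $p^2(\ell+n)=pk$ and vanish to order $m$ on $B$. Suppose that $x+\mathbb F_pu+\mathbb F_pv\subset B$, and expand
$$f(x+su+tv+Y)=\sum_\gamma f_\gamma(s,t)\,Y^\gamma\tag{1}$$
as a polynomial in $s,t,Y$. It vanishes to order $m$ on $\mathbb F_p^2\times\{0\}$. So for $|\gamma|<\ell$, the polynomial $f_\gamma$ vanishes to order $m-|\gamma|\ge k$ on $\mathbb F_p^2$. Its degree is less than $pk$, so $f_\gamma=0$ by Lemma 1(a).

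Thus every monomial of (1) has degree at least $\ell$ in $Y$. The same is then true of its homogeneous part of degree $\deg f$, which is $f^*(su+tv+Y)$. Setting $(s,t)=(1,\omega)$ shows that $f^*$ vanishes to order $\ell$ at $u+\omega v$.

Lemma 2 now gives $|E|\le|B|\,N_n(m)/N_n(\ell)$. As $\ell\to\infty$ we have $m/\ell\to p+1$, so the ratio tends to $(p+1)^n$. ∎

## 3. Proof of Theorem 1

Choose a prime $p$ with $n<p\le2n$. For a lattice $L$ put $\Lambda=p^{-1}L$, so that $\Lambda/L\cong\mathbb F_p^n$. Call a pair $(u,v)\in(\Lambda/L)^2$ *bad* if
$$L+\mathbb Zu+\mathbb Zv+(1+2/p)J\ne\mathbb R^n.$$

**Step 1: for each $L$, the proportion of bad pairs is at most $e\,\varepsilon(J,L)$.**

We may assume that $\varepsilon=\varepsilon(J,L)<1/2$. For any $y$, the images of $J$ and $y-J$ each fill more than half of $\mathbb R^n/L$, so they meet. Hence $y\in L+J+J=L+2J$. Rescaling gives
$$\Lambda+(2/p)J=\mathbb R^n.\tag{2}$$
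By averaging over $z\in\mathbb R^n/L$, choose $z$ such that
$$B=\{w\in\Lambda/L:\ z+w\notin L+J\}\quad\text{satisfies}\quad|B|\le\varepsilon p^n.\tag{3}$$

Let $E$ be as in Lemma 3, and let $(u,v)\notin E$. Every coset of $\mathbb F_pu+\mathbb F_pv$ then has a point outside $B$, which means that
$$z+\Lambda\subset L+\mathbb Zu+\mathbb Zv+J.$$
Add $(2/p)J$ to both sides. By (2) and convexity, $(u,v)$ is not bad. So the proportion of bad pairs is at most
$$|E|/p^{2n}\le(1+1/p)^n\varepsilon\le e\,\varepsilon.$$

**Step 2: average over $L$.**

Draw $L$ from $\mu_n$, and then draw $(u,v)$ uniformly among the linearly independent pairs in $\Lambda/L$. Such pairs make up a proportion $(1-p^{-n})(1-p^{1-n})\ge16/27$ of all pairs. By Step 1, our pair is bad with probability at most $\frac{27e}{16}h(J)\le5h(J)$.

The lattice $L'=p^{2/n}(L+\mathbb Zu+\mathbb Zv)$ has covolume one. Its construction commutes with the action of $\mathrm{SL}_n(\mathbb R)$, so its law is invariant and therefore equals $\mu_n$. If the pair is not bad, then
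$$\Theta_K(L')\le p^2(1+2/p)^n\operatorname{vol}J\le4e\,n^2\operatorname{vol}J<M.$$
Here we used $t^2e^{2/t}\le4e<11$ for $t=p/n\in[1,2]$. This proves Theorem 1, and with it Theorem A. ∎

**Remark.** The estimate (R) affects only the shape of the tail. Let $x$ be uniform in $\mathbb R^n/L$, and let $V=\operatorname{vol}J$. By Siegel's formula (the case $r=1$ of (S) in the appendix), the number of points of $x+L$ in $J$ has mean $V$ and second moment $V+V^2$. Cauchy–Schwarz gives $h(J)\le1/(1+V)$. So even without (R), Theorem 1 yields
$$\mu_n\{L:\Theta_K(L)>M\}<55n^2/M\qquad\text{for all }M>0.$$
In particular, every convex body has a lattice covering of density at most $55n^2$.

## 4. A stronger tail: proof of Theorem 2

We now adjoin one random vector instead of two. A point left uncovered by a slightly larger dilate of $J$ produces a whole tube of parallel lines in $B$. Tubes can be counted with Lemma 2, just as planes were.

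Fix a prime $p$, an integer $1\le k\le p$, and a convex body $Q$ with $\mathbb Z^n+Q=\mathbb R^n$. For $y\in\mathbb R^n$, let $T_y\subset\mathbb F_p^n$ be the reduction modulo $p$ of $\mathbb Z^n\cap(y+6kQ)$.

**Lemma 4.** *A nonzero polynomial $g$ over $\mathbb F_p$ that vanishes to order $a$ on $T_y$ has degree $d\ge ka/2$.*

*Proof.* After translating $Q$ and adjusting $y$, assume that $0\in Q$. For an integer $r\ge1$, let $\nu(r)$ be the largest order to which $g$ vanishes on the reduction of $\mathbb Z^n\cap(y+6rQ)$. We claim that
$$\nu(2r)\ge\nu(r)-d/r\qquad(1\le r\le p).\tag{4}$$

Let $x\in\mathbb Z^n\cap(y+12rQ)$. Every translate of $Q$ meets $\mathbb Z^n$, so there is an integer vector $w\in Q-(x-y)/(3r)$. For the $r$ integers $t$ with $2r<t\le3r$, convexity gives
$$x+tw-y\in\Bigl(1-\frac t{3r}\Bigr)12rQ+tQ=(12r-3t)Q\subset6rQ.$$
These integers are distinct modulo $p$. The coefficient of $Y^\gamma$ in $g(x+sw+Y)$ is therefore a polynomial in $s$ of degree at most $d$ with $r$ roots of multiplicity at least $\nu(r)-|\gamma|$. It is zero if $|\gamma|<\nu(r)-d/r$. Setting $s=0$ proves (4).

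Sum (4) over $r=k,2k,4k,\dots,R$, where $p/2<R\le p$. This gives
$$a\le\nu(k)\le\nu(2R)+2d/k-d/R.$$
The set $y+12RQ$ contains $y+pQ$, which meets every class of $\mathbb Z^n/p\mathbb Z^n$. So $\nu(2R)\le d/p\le d/R$ by Lemma 1(a), and hence $a\le2d/k$. ∎

**Lemma 5.** *Let $B\subset\mathbb F_p^n$, and let $E$ be the set of $v\in\mathbb F_p^n$ such that $T_y+\mathbb F_pv\subset B$ for some $y$. Then $|E|\le(1+2/k)^n|B|$.*

*Proof.* For an even $a\ge2$, put $\ell=ka/2$ and $m=a+\ell+n$. Let $f\ne0$ have degree less than $p(\ell+n)$ and vanish to order $m$ on $B$. Suppose that $T_y+\mathbb F_pv\subset B$.

For $x\in T_y$ and $|\gamma|<a$, the coefficient of $Y^\gamma$ in $f(x+sv+Y)$ has $p$ roots of multiplicity at least $\ell+n$, so it is zero. Thus, in the expansion
$$f(X+sv)=\sum_jg_j(X)s^j,$$
every $g_j$ vanishes to order $a$ on $T_y$. By Lemma 4, each nonzero $g_j$ has degree at least $\ell$, and so has $j\le\deg f-\ell$.

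Every monomial of $f^*(X+sv)$ therefore has degree at least $\ell$ in $X$. Setting $s=1$ shows that $f^*$ vanishes to order $\ell$ at $v$. Apply Lemma 2 with $q=p$ and let $a\to\infty$, so that $m/\ell\to1+2/k$. ∎

*Proof of Theorem 2.* Let $J$ be the dilate of $K$ of volume $n/60$. Put $k=240$, and choose a prime $p$ with $12kn<p\le24kn$. With $\Lambda=p^{-1}L$, call $v\in\Lambda/L$ *bad* if some point $y$ lies outside $L+\mathbb Zv+(1+12k/p)J$.

Suppose that $\varepsilon=\varepsilon(J,L)<1/2$. The arguments for (2) and (3) apply to any prime, so take $z$ and $B$ as there. Identify $\Lambda$ with $\mathbb Z^n$ by a linear map. By (2), we may take $Q=-(2/p)J$.

If $v$ is bad, then $y+6kQ$ is disjoint from $L+\mathbb Zv+J$, so $T_{y-z}+\mathbb F_pv\subset B$. By Lemma 5, the proportion of bad $v$ is at most $(1+2/k)^n\varepsilon\le e^{n/120}\varepsilon$. Allowing also for the case $\varepsilon\ge1/2$, this proportion is at most $2e^{n/120}\varepsilon$ for every $L$.

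Draw $L$ from $\mu_n$, and then draw $v\ne0$ uniformly. By (R), $v$ is bad with probability at most
$$4e^{n/120}h(J)\le4C_0e^{-n/120}.$$
As in §3, $L'=p^{1/n}(L+\mathbb Zv)$ has law $\mu_n$. If $v$ is not bad, then
$$\Theta_K(L')\le p\,(1+12k/p)^n\,\frac n{60}\le96e\,n^2<300n^2.\qquad∎$$

## Appendix. A proof of Rogers' estimate (R)

The argument is a version of Schmidt's sieve [Sc] (see also [Kl]), with the sieve inequality proved by an injection. It uses two standard facts.

* **(S)** For $1\le r<n$ and Borel $F\ge0$ on $(\mathbb R^n)^r$, the $\mu_n$-mean of the sum of $F$ over linearly independent $r$-tuples in $L$ equals $\int F$ [Si, R55].
* **(Y)** If $A_1,A_2,A_3\subset\mathbb R^n$ each have volume $V$, then $\{(a,b)\in A_1\times A_2:a+b\in A_3\}$ has measure at most $(\sqrt3/2)^nV^2$. This is the sharp Young inequality with all exponents equal to $3/2$ [Be].

We may assume that $n$ is large. Let $\Gamma=x+L$, where $L$ has law $\mu_n$ and $x$ is uniform in $\mathbb R^n/L$. Put $P=\Gamma\cap J$, so that $h(J)=\Pr(P=\varnothing)$. Below, "independent" means affinely independent. Integrating over $y_1$ and applying (S) to the differences $y_i-y_1$ gives
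$$\mathbb E\sum_{\substack{(y_1,\dots,y_j)\in\Gamma^j\\ \text{independent}}}F(y_1,\dots,y_j)=\int F\qquad(1\le j\le n).\tag{5}$$

Call an independent subset of $P$ *closed* if its affine hull contains no other point of $P$. Let $I_j$ count the independent $j$-subsets of $P$, with $I_0=1$, and let $D_j$ count those that are not closed. For even $k$,
$$\mathbf 1_{P=\varnothing}\le\sum_{j=0}^k(-1)^jI_j+\sum_{j<k,\ j\text{ odd}}D_j.\tag{6}$$
Indeed, both sides equal $1$ if $P$ is empty. Otherwise fix $y\in P$. The map $A\mapsto A\,\triangle\,\{y\}$ injects the closed sets of odd size less than $k$ into the independent sets of even size at most $k$. So the right side is nonnegative.

Let $k$ be the largest even integer not exceeding $n/10$, and let $j\le k$. By (5), $\mathbb EI_j=V^j/j!$. To bound $\mathbb ED_j$, consider an ordering $(y_1,\dots,y_j)$ of a set that is not closed. Some other point of $P$ equals $\sum c_iy_i$ with $\sum c_i=1$. There are two cases.

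*All $c_i$ are integers.* Put $t=\max|c_i|$. For each $t$ there are at most $(2t+1)^j$ choices of $c$. For fixed $c$, the tuples in $J^j$ with $\sum c_iy_i\in J$ have measure at most $t^{-n}V^j$: integrate first over a variable with $|c_i|=t$. If $t=1$, then at least two coefficients are $\pm1$, and (Y) improves the bound to $(\sqrt3/2)^nV^j$. By (5), these measures bound the expected numbers of such tuples.

*Some $c_i$ is not an integer.* The vectors $y_i-y_1$ then generate a proper subgroup of finite index in the intersection of $L$ with their span. The quotient has an element of some prime order $t$. Taking a suitable multiple of it, we find
$$y'=y_1+\frac1t\sum_{i\ge2}a_i(y_i-y_1)\in\Gamma,$$
with all $a_i\in\{0,\dots,t-1\}$ and $a_{i_0}=1$ for some $i_0$. For each $t$ there are at most $t^j$ choices of $a$. For fixed $t$ and $a$, replacing $y_{i_0}$ by $y'$ is a linear map of $(\mathbb R^n)^j$ with determinant $t^{-n}$. It sends our tuple to an independent tuple in $\Gamma$. By (5), the expected number of such tuples is at most $t^{-n}V^j$.

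Together these give $\mathbb ED_j\le\delta V^j/j!$, where
$$\delta=3^k(\sqrt3/2)^n+2\sum_{t\ge2}(2t+1)^kt^{-n}=O(e^{-n/30}).$$
Here we used $3^{1/10}\sqrt3/2<e^{-1/30}$ and $2t+1\le t^3$. Taking expectations in (6) and applying Taylor's theorem,
$$h(J)\le e^{-V}+\frac{V^{k+1}}{(k+1)!}+\delta e^V.$$
For $V\le n/60$ and large $n$, the middle term is at most $(eV/(k+1))^{k+1}\le2^{-k-1}$. So the last two terms are $O(e^{-n/60})$, which is $O(e^{-V})$. This proves (R). ∎
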